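\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\title{Noncommutative Poincar\'e duality for boundary actions in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{note}[thm]{Note}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\W}{\mathcal W}
\newcommand{\Dh}{\hat{\Delta}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a uniform lattice in a product of semisimple groups over local fields, of total rank $r\ge 1$, and let $F$ be the Furstenberg boundary. We prove that $C(F)\rtimes\Gamma$, twisted by any $2$-cocycle of $\Gamma$, satisfies Poincar\'e duality in $K$-theory with a dimension shift of $r$. More generally, the theorem holds for cocompact groups preserving the Weyl chamber structure of a product of symmetric spaces, Euclidean buildings and geodesically complete $\mathrm{CAT}(-1)$ spaces. Torsion is allowed. Both fundamental classes are given by explicit cycles, one built from the Cartan projection and the other from the Weyl chamber flow. Their product is computed directly, with no appeal to the Baum-Connes conjecture.
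\end{abstract}

\maketitle

\section{Introduction}

The $K$-theory and the $K$-homology of a closed spin$^c$ manifold are identified by its Dirac operator. Connes \cite{Co1,Co2} proposed that a noncommutative manifold should have the same property: a $C^*$-algebra $A$ is a \emph{Poincar\'e duality algebra} if there are a $K$-homology class $\Delta$ and a $K$-theory class $\Dh$ for $A\otimes A^{\op}$ whose products over either factor are the identity, up to sign. His example was the noncommutative torus. Kaminker and Putnam \cite{KP} found dual pairs among the Cuntz-Krieger algebras, and with Whittaker \cite{KPW} among the Ruelle algebras of Smale spaces. Emerson \cite{Em} proved that $C(\partial\Gamma)\rtimes\Gamma$ is a Poincar\'e duality algebra when $\Gamma$ is a torsion-free hyperbolic group whose boundary has a self-map without fixed points. His result includes the torsion-free uniform lattices in simple Lie groups of rank one. In this paper we remove the restriction on the rank.

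Let $\Gamma$ be a uniform lattice in a semisimple group $G$ of rank $r$, and let $F=G/P$ be the Furstenberg boundary. There are two reasons to expect duality for $C(F)\rtimes\Gamma$. If $G$ is a real Lie group and $\Gamma$ is torsion-free, the $K$-theory of this algebra is that of a closed manifold fibring over the locally symmetric space. This is explained in the introduction of \cite{Em} for constant curvature, and by Ulsnaes \cite{U} in general. If instead $\Gamma$ acts suitably on a building of type $\tilde A_2$ or on a product of trees, one obtains higher rank Cuntz-Krieger algebras \cite{RS1,RS2,MRV}. Popescu and Zacharias \cite{PZ} proved an $E$-theoretic duality between the algebras of a higher rank graph and of its opposite graph; see also \cite{PP}. Their theorem and Emerson's are the closest predecessors of ours. The first line of reasoning produces no cycle in terms of the group and its boundary. The second is combinatorial, and does not apply when there is an archimedean factor.

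Emerson's fundamental class is an extension of $A\otimes A^{\op}$ by the compact operators on $l^2\Gamma$. It exists because a long element $x\in\Gamma$ determines a boundary point $x^+$ which is almost unchanged when $x$ is multiplied on the right, and which moves equivariantly when $x$ is multiplied on the left. In higher rank this fails, already for $\Gamma=\mathbb F_2\times\mathbb F_2$. The elements $(1,y)$ commute with the first factor, so any boundary point to which they converged would be fixed by that factor, and $F$ has no such point. A point of $F$ is determined only by those $x$ whose Cartan projection $\sigma(x)$ lies far from the walls of the Weyl chamber $\fa^+\subset\fa\cong\R^r$.

We therefore look at $\Gamma$ through a moving window. Fix a regular direction $\omega$. For $h\in C_0(\fa)$, let $h$ act on $l^2\Gamma$ as multiplication by
$$x\longmapsto h\Bigl(\frac{\sigma(x)-T^2\omega}{T}\Bigr),\qquad T\to\infty .$$
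The window widens, so that it asymptotically commutes with translations. It also recedes from the walls, so that inside it there are asymptotically commuting left and right actions of the boundary algebra. The result is an asymptotic morphism from $C_0(\fa)\otimes A\otimes A^{\op}$ to the compact operators, and so a class $\Delta\in KK^r(A\otimes A^{\op},\C)$. In rank one it is Emerson's class. The dual class $\Dh$ is constructed as he constructs it, with the Weyl chamber flow in place of the geodesic flow.

Our main result, Theorem \ref{main}, is that $(\Dh,\Delta)$ is a Poincar\'e duality pair. It applies to every uniform lattice in a product of semisimple groups over local fields, and so to all cocompact $S$-arithmetic lattices in such products. It applies also to non-linear groups, such as lattices acting on exotic buildings or on products of trees. The group may have torsion, and the cross product may be twisted by a $2$-cocycle. The flat case $\Gamma=\Z^r$ then gives duality for noncommutative tori, so that Connes' example and the boundary examples become instances of one construction.

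The proof differs from the one in \cite{Em}. There the product of the two classes is identified with the help of Tu's theorem \cite{Tu} on the Baum-Connes conjecture for amenable groupoids, and of a selection of geodesics. We keep Emerson's first step, an untwisting of the product by a unitary. After this step the product is described by a family of flats which end at a given $\xi\in F$ and pass near a group element in the window. Since the window is far away, all these flats are nearly equal to the sector from the base point to $\xi$. The product is therefore asymptotic \emph{in norm} to the Bott periodicity morphism of that sector. The use of contraction along long orbits to evaluate a duality product goes back to \cite{KPW}.

The theorem concerns cocompact groups and their boundary algebras. It does not treat non-uniform lattices, and it does not decide the Baum-Connes conjecture with coefficients in higher rank.

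Section 2 collects what we need about asymptotic morphisms, and Section 3 fixes the definition of duality. Section 4 describes the class of spaces and the geometry of their flats. In Section 5 we construct $\Delta$ and $\Dh$ and state the theorem. Section 6 reduces it to one asymptotic identity, which is proved in Section 7.

\section{E-theoretic preliminaries}

An asymptotic morphism $\varphi_T:A\to B$, $T\ge 1$, between separable $C^*$-algebras is a $*$-homomorphism from $A$ to $C_b([1,\infty),B)/C_0([1,\infty),B)$. We write $a_T\sim b_T$ if $\|a_T-b_T\|\to 0$ as $T\to\infty$. We write $K(V)$ for the compact operators on a separable Hilbert space $V$. An asymptotic morphism $A\to B\otimes K(V)$ has a class in the Connes-Higson group $E(A,B)$. The following facts are standard; see \cite{CH,GHT} and \cite[\S 25]{Bl}.
\begin{enumerate}
\item The class is invariant under homotopy. It is unchanged if $\varphi_T$ is replaced by $J\varphi_T(\cdot)J^*$, where $J:B\otimes V\to B\otimes V'$ is an adjointable isometry of Hilbert $B$-modules.
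\item If $\nu$ is a $*$-homomorphism, the product of the classes of $\nu$ and $\varphi_T$ is the class of $\varphi_T\circ\nu$.
\item For nuclear $D$, the class $[\varphi_T]\otimes 1_D$ is represented by the asymptotic morphism determined by $a\otimes d\mapsto\varphi_T(a)\otimes d$.
\item For nuclear $A$, the natural map $KK(A,B)\to E(A,B)$ is an isomorphism, compatible with products.
\end{enumerate}
Our asymptotic morphisms will all have nuclear domain, so we regard their classes as elements of $KK$.

Throughout, $\fa$ is a Euclidean vector space of dimension $r\ge1$, $\omega\in\fa$ is a unit vector, and $H=L^2(\fa)$. Elements $k\in C^*(\fa)$ act on $H$ by convolution, and functions on $\fa$ act by multiplication. For $h\in C_0(\fa)$ put
$$h_T(v)=h\Bigl(\frac{v-T^2\omega}{T}\Bigr).$$

\begin{lemma}\label{bott}
The formula $h\otimes k\mapsto h_T\,k$ defines an asymptotic morphism $C_0(\fa)\otimes C^*(\fa)\to K(H)$. Its class $\theta\in KK(C_0(\fa)\otimes C^*(\fa),\C)$ is invertible.
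\end{lemma}

\begin{proof}
With $h(v/T)$ in place of $h_T(v)$, this is the form of Bott periodicity given by the Heisenberg deformation \cite{ENN,Co1}. Conjugating by translations, we see that $h((v-\lambda T^2\omega)/T)\,k$ is an asymptotic morphism uniformly in $\lambda\in[0,1]$. This is the required homotopy.
\end{proof}

We also recall that a linear isometry $L$ of $\fa$ induces automorphisms of $C_0(\fa)$ and of $C^*(\fa)$ whose $KK$-classes are $\det L$ times the identity.

\section{Duality pairs}

It is convenient to keep the suspensions visible. Let $A$ and $B$ be separable nuclear $C^*$-algebras, and let
$$\Delta\in KK(C_0(\fa)\otimes A\otimes B,\C),\qquad \Dh\in KK(C^*(\fa),A\otimes B).$$
Thus $\Delta$ has degree $r$ and $\Dh$ has degree $-r$. Taking the product over $B$, or over $A$, gives classes
\begin{align*}
\gamma_A&=\Dh\otimes_B\Delta\in KK(C_0(\fa)\otimes C^*(\fa)\otimes A,\,A),\\
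\gamma_B&=\Dh\otimes_A\Delta\in KK(C_0(\fa)\otimes C^*(\fa)\otimes B,\,B).
\end{align*}
Tensor factors are permuted here by the ordinary flip isomorphisms, without signs. The following is the definition in \cite[\S 3]{Em}, with Bott periodicity written out.

\begin{defn}\label{pair}
$(\Dh,\Delta)$ is a \emph{duality pair with dimension shift $r$} if
$$\gamma_A=\theta\otimes 1_A\qquad\text{and}\qquad\gamma_B=(-1)^r\,\theta\otimes 1_B.$$
If in addition $B=A^{\op}$, we call it a \emph{Poincar\'e duality pair}, and we call $A$ a \emph{Poincar\'e duality algebra}.
\end{defn}

\begin{lemma}\label{iso}
If $(\Dh,\Delta)$ is a duality pair, then for all separable $D$ and $D'$ the product with $\Delta$ over $A$ is an isomorphism
$$KK(D,A\otimes D')\longrightarrow KK(C_0(\fa)\otimes B\otimes D,D').$$
In particular $K_j(A)\cong K^{j+r}(B)$. The same holds with $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}
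Call this map $\Phi_D$. Let $\Psi_D:KK(B\otimes D,D')\to KK(C^*(\fa)\otimes D,A\otimes D')$ be the product with $\Dh$ over $B$. By associativity, $\Psi_{C_0(\fa)\otimes D}\Phi_D$ is the product with $\gamma_A$, and $\Phi_{C^*(\fa)\otimes D}\Psi_D$ is the product with $\gamma_B$. Both are bijective by Lemma \ref{bott}. Hence every $\Psi_D$ is injective, and so every $\Phi_D$ is bijective.
\end{proof}

\section{Flats and the Furstenberg boundary}

Fix a closed convex cone $\fa^+\subsetneq\fa$ having $\omega$ in its interior. Fix also a linear isometric involution $\iota$ of $\fa$ which preserves $\fa^+$ and $\omega$. Put
$$\depth(v)=\operatorname{dist}(v,\fa\setminus\fa^+).$$
If $\depth(v)\ge t>0$, then $v\in t\omega+\fa^+$.

Let $X$ be a proper $\mathrm{CAT}(0)$ space, and let $\bar X=X\cup\partial X$ be its visual compactification \cite[II.8]{BH}. For an isometric embedding $w:\fa\to X$, put $w^\pm=\lim_{t\to\infty}w(\pm t\omega)\in\partial X$.

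\begin{defn}\label{weyl}
A \emph{Weyl structure of rank $r$} on $X$ is a set $\W$ of isometric embeddings $\fa\to X$, called \emph{flats}, with the following properties. It is closed under locally uniform limits, under $w\mapsto w(\cdot+u)$ for $u\in\fa$, and under $w\mapsto w\circ(-\iota)$. Moreover, writing $F=\{w^+:w\in\W\}\subset\partial X$:
\begin{enumerate}
\item[(W1)] There is a Lipschitz map $\sigma:X\times X\to\fa^+$ with $\sigma(w(0),w(v))=v$ for all $w\in\W$ and $v\in\fa^+$. Every point of $X\times X$ has the form $(w(0),w(v))$ with $v\in\fa^+$, and every point of $X\times F$ has the form $(w(0),w^+)$.
\item[(W2)] If $w_1^+=w_2^+$, there is $b\in\fa$ such that $d(w_1(v),w_2(v+b))$ is bounded for $v\in\fa^+$, and tends to $0$ along $v=t\omega$ as $t\to\infty$.
\item[(W3)] Every pair $(w^+,w^-)$ has a neighbourhood in $F\times F$ consisting of the pairs of ends of flats which meet one fixed bounded set.
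\end{enumerate}
We call $F$ the \emph{Furstenberg boundary}, and we put $F^{(2)}=\{(w^+,w^-):w\in\W\}$.
\end{defn}

The flats with $w(0)$ in a given compact set form a compact space, and $w\mapsto w^\pm$ is continuous. So $F$ is compact and metrizable. By (W3), $F^{(2)}$ is open in $F\times F$.

\begin{prop}\label{examples}
The following spaces have natural Weyl structures:
\begin{enumerate}
\item symmetric spaces of noncompact type, with $r$ the rank;
\item locally finite Euclidean buildings, with $r$ the dimension;
\item proper, geodesically complete $\mathrm{CAT}(-1)$ spaces, with $r=1$;
\item finite products of spaces with Weyl structures.
\end{enumerate}
In (1) and (2), $F$ is the space of chambers at infinity. In (3), $F=\partial X$. In (4), the ranks add and $F$ is the product of the boundaries.
\end{prop}

\begin{proof}
In (1) and (2), let $\fa^+$ be the closed Weyl chamber, let $-\iota$ be the longest element of the finite Weyl group, and let $\omega$ be any regular unit vector of $\fa^+$ fixed by $\iota$. Let $\sigma$ be the vector-valued distance, which is $1$-Lipschitz in each variable \cite{KLP}.

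(1) Write $X=G/K$, and let $\W$ consist of the maps $v\mapsto g\exp(v)K$. Then $F=G/P$ with $P=MAN$, and (W1) follows from the Cartan and Iwasawa decompositions. After translating the parameter, two flats with the same positive end have the form $g\exp(v)K$ and $gn\exp(v)K$ with $n\in N$. The elements $\exp(-v)n\exp(v)$ are bounded for $v\in\fa^+$ and tend to $1$ along $t\omega$, which gives (W2). By the Bruhat decomposition the orbit map $g\mapsto(gw^+,gw^-)$ is open, which gives (W3).

(2) Use the complete apartment system; see \cite[Ch.~11]{AB}. Let $\W$ consist of the maps $v\mapsto\psi(v+u)$, where $u\in\fa$ and $\psi$ is a type-preserving isomorphism from the Coxeter complex $\fa$ onto an apartment. Two points, or a point and a chamber at infinity, lie in a common apartment, which gives (W1). Two sectors with the same chamber at infinity share a subsector, on which their parametrizations differ by a translation. This gives (W2).

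For (W3), choose a point $p$ of $w(\fa)$ in the interior of an alcove. The initial direction of the ray from $p$ to $\xi\in F$ is continuous in $\xi$ and takes finitely many values, so it is locally constant. For $(\xi,\eta)$ near $(w^+,w^-)$, the rays from $p$ to $\xi$ and to $\eta$ therefore form a geodesic line. An apartment containing this line is a flat through $p$ with ends $(\xi,\eta)$.

(3) Take $\fa^+=[0,\infty)$, $\iota=1$, $\sigma=d$, and let $\W$ be the set of all geodesic lines. Then (W2) is the convergence of asymptotic rays, and (W3) is the visibility property.

(4) Take products of the cones, the involutions and the flats, with $\omega=(\omega_1,\omega_2)/\sqrt2$.
\end{proof}

\begin{note}\label{standing}
From now on $X$ has a Weyl structure, and $\Gamma$ is a discrete group acting properly and cocompactly on $X$ by isometries which preserve $\W$. The map $\sigma$ is then $\Gamma$-invariant. We fix a base point $o\in X$ and a real function $\chi\in C_c(X)$ with
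$$\sum_{g\in\Gamma}\chi(g^{-1}p)^2=1\qquad(p\in X).$$
The map $p\mapsto(\chi(g^{-1}p))_{g}$ from $X$ to $l^2\Gamma$ is continuous and equivariant, hence uniformly continuous.
\end{note}

The main example is a uniform lattice $\Gamma$ in a noncompact finite product $G=\prod\mathbf G_i(k_i)$, where each $\mathbf G_i$ is a connected semisimple group over a local field $k_i$. Here $X$ is the product of the associated symmetric spaces and Bruhat-Tits buildings, and $F=G/P$ for a minimal parabolic subgroup $P$. On a general Euclidean building, the type-rotating automorphisms preserve $\W$.

The vector $b$ in (W2) is unique, since $w_2$ is isometric. We denote it by $b(w_1,w_2)$.

\begin{lemma}\label{contract}
Let $w_1^+=w_2^+$, let $b=b(w_1,w_2)$, and put $D(v)=d(w_1(v),w_2(v+b))$.
\begin{enumerate}
\item $D(v+u)\le D(v)$ for all $v\in\fa$ and $u\in\fa^+$.
\item The vector $b$ depends continuously on $(w_1,w_2)$, and $|b|\le C\,d(w_1(0),w_2(0))$ for a constant $C$ depending only on $\fa^+$.
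\item For each $R$, we have $D(v)\to0$ as $\depth(v)\to\infty$, uniformly over the pairs with $d(w_1(0),w_2(0))\le R$.
\item If also $w_1^-=w_2^-$, then $D=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $t\mapsto D(v+tu)$ is convex. It is at most $D(tu)+2|v|$, hence bounded on $[0,\infty)$. So it is nonincreasing.

(2) Let $u\in\fa^+$ be a unit vector. The rays $w_1(tu)$ and $w_2(tu)$ have a common endpoint $\zeta\in\partial X$. A Busemann function $B_\zeta$ satisfies $B_\zeta(w_i(v))=B_\zeta(w_i(0))-\langle v,u\rangle$. Since $B_\zeta$ is $1$-Lipschitz and $D(t\omega)\to0$, we get
$$\langle b,u\rangle=B_\zeta(w_2(0))-B_\zeta(w_1(0)).$$
The right side is continuous in $(w_1,w_2)$ and bounded in absolute value by $d(w_1(0),w_2(0))$. Now let $u$ run through a basis of $\fa$.

(3) The pairs in question form a compact space modulo $\Gamma$. On it the continuous functions $D(t\omega)$ decrease to $0$, and do so uniformly by Dini's theorem. Apply (1).

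(4) The convex function $t\mapsto D(t\omega)$ is now bounded on $\R$, so it is constant, and so it is zero. By (1), $D$ vanishes on $\R\omega+\fa^+=\fa$.
\end{proof}

It follows that $b(w_1,w_3)=b(w_1,w_2)+b(w_2,w_3)$ and $b(w_1(\cdot+u),w_2)=b(w_1,w_2)+u$.

Let $\xi\in F$. By parts (1) and (2), all flats $s$ with $s(0)=o$ and $s^+=\xi$ agree on $\fa^+$. Their common restriction is the \emph{sector} $s_\xi:\fa^+\to X$. We extend it to $\fa$ by $s_\xi(v)=s_\xi(\pi v)$, where $\pi:\fa\to\fa^+$ is the nearest point projection. By compactness of the space of flats through $o$, the map $(\xi,v)\mapsto s_\xi(v)$ is continuous.

With $s$ as above, define
$$\beta(w)=b(w,s)\quad\text{if }w^+=\xi,\qquad\qquad c(g,\xi)=\beta(gs)\quad\text{for }g\in\Gamma.$$
These do not depend on the choice of $s$, and they are continuous. We have $\beta(w(\cdot+u))=\beta(w)+u$ and $\beta(gw)=\beta(w)+c(g,w^+)$. In particular $c$ is a cocycle:
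$$c(gg',\xi)=c(g,g'\xi)+c(g',\xi).$$
Lemma \ref{contract}(3) shows that for each $g\in\Gamma$,
\begin{equation}\label{sector}
\sup_{\xi\in F}\,d\bigl(g\,s_\xi(v),\;s_{g\xi}(v+c(g,\xi))\bigr)\longrightarrow0\qquad\text{as }\depth(v)\to\infty.
\end{equation}

\begin{lemma}\label{hopf}
The map $w\mapsto(w^+,w^-,\beta(w))$ is a homeomorphism $\W\to F^{(2)}\times\fa$.
\end{lemma}

\begin{proof}
It is a continuous bijection, by Lemma \ref{contract}(4). Suppose that the images of flats $w_n$ converge. By (W3) there are $u_n\in\fa$ with $w_n(u_n)$ bounded. By Lemma \ref{contract}(2), $\beta(w_n)+u_n$ is bounded. Hence $u_n$ and $w_n(0)$ are bounded, and $(w_n)$ has a convergent subsequence. So the map is proper.
\end{proof}

For $(\xi,\eta)\in F^{(2)}$, let $w_{\xi\eta}$ be the flat with ends $(\xi,\eta)$ and $\beta=0$. Then
\begin{equation}\label{equiv}
g\,w_{\xi\eta}(v)=w_{g\xi,g\eta}(v+c(g,\xi)),
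\end{equation}
and by Lemma \ref{contract}(1),
\begin{equation}\label{close}
d(w_{\xi\eta}(v),s_\xi(v))\le d(w_{\xi\eta}(0),o)\qquad(v\in\fa^+).
\end{equation}

The next fact is well known in each of our examples. We include the short proof.

\begin{lemma}\label{amen}
The action of $\Gamma$ on $F$ is topologically amenable.
\end{lemma}

\begin{proof}
Let $m_T(\xi)(x)$, for $x\in\Gamma$, be the average of $\chi(x^{-1}s_\xi(v))^2$ over the ball in $\fa$ with centre $T^2\omega$ and radius $T$. Then $m_T$ is a continuous map from $F$ to the probability measures on $\Gamma$. The depth tends to infinity uniformly on these balls, and they are asymptotically invariant under bounded translations. So \eqref{sector} gives $\sup_\xi\|g\cdot m_T(\xi)-m_T(g\xi)\|_1\to0$ for each $g$.
\end{proof}

\section{The Main Theorem}

Let $\alpha:\Gamma\times\Gamma\to\mathbb T$ be a normalized $2$-cocycle, possibly trivial, and put
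$$A=C(F)\rtimes_\alpha\Gamma,\qquad B=C(F)\rtimes_{\bar\alpha}\Gamma.$$
The canonical unitaries of $A$ are written $u_g$, so that $u_gu_{g'}=\alpha(g,g')u_{gg'}$ and $u_gfu_g^*=f(g^{-1}\cdot)$. Those of $B$ are written $\bar u_g$. By Lemma \ref{amen}, the full and reduced cross products agree and are nuclear \cite{AR}. The formulas $j(f)=f$ and $j(u_g)=\bar u_g^*$ define a linear anti-isomorphism $j:A\to B$, by which we identify $B$ with $A^{\op}$.

We begin with the fundamental class. For $x\in\Gamma$ put $\sigma(x)=\sigma(o,xo)$. Choose a flat $w_x$ with $w_x(0)=o$ and $w_x(\sigma(x))=xo$, and set
$$x^+=w_x^+,\qquad x^-=(x^{-1})^+.$$
We have $|\sigma(x)|=d(o,xo)$. The flat $v\mapsto w_x(\sigma(x)-\iota v)$ shows that $\sigma(x^{-1})=\iota\sigma(x)$. Since $\sigma$ is Lipschitz and invariant, $\sigma(gxg')-\sigma(x)$ is bounded in $x$ for fixed $g$ and $g'$.

Call a sequence $v_n\in\fa$ \emph{$\omega$-divergent} if $|v_n|\to\infty$ and $v_n/|v_n|\to\omega$. Its depth then tends to infinity. Call a sequence $x_n\in\Gamma$ $\omega$-divergent if $\sigma(x_n)$ is. This property passes to $x_n^{-1}$ and to $gx_ng'$. From the definition of the topology of $\bar X$,
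\begin{equation}\label{cone}
w_n\to w\text{ in }\W,\quad v_n\ \omega\text{-divergent}\quad\Longrightarrow\quad w_n(\pm v_n)\to w^\pm\text{ in }\bar X.
\end{equation}
Fix a metric $\bar d$ on $\bar X$ compatible with its topology.

\begin{lemma}\label{ends}
If $x_n$ is $\omega$-divergent, then $\bar d(x_no,x_n^+)\to0$ and $\bar d(x_n^{-1}o,x_n^-)\to0$. Consequently, for $g,g'\in\Gamma$,
$$\bar d\bigl((gx_ng'^{-1})^+,\,g\,x_n^+\bigr)\to0,\qquad \bar d\bigl((gx_ng'^{-1})^-,\,g'x_n^-\bigr)\to0.$$
\end{lemma}

\begin{proof}
The flats $w_{x_n}$ and $w_{x_n^{-1}}$ lie in a compact set, so the first assertion follows from \eqref{cone}. For the second, note that $\Gamma$ acts on $\bar X$ by homeomorphisms, and that two divergent sequences in $X$ at bounded distance have the same limit points.
\end{proof}

Identify the basis vector $e_x\in l^2\Gamma$ with $u_x$, and define unitaries $L_g$ and $R_g$ of $l^2\Gamma$ by
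$$L_g(u_x)=u_gu_x,\qquad R_g(u_x)=u_xu_g^*.$$
They form commuting projective representations, with cocycles $\alpha$ and $\bar\alpha$. For $h\in C_0(\fa)$, let $h_T^\sigma$ denote multiplication by $x\mapsto h_T(\sigma(x))$. This is a compact operator on $l^2\Gamma$, norm continuous in $T$. For $f\in C(F\times F)$, let $M_f$ denote multiplication by $x\mapsto f(x^+,x^-)$.

\begin{lemma}\label{Delta}
There is an asymptotic morphism $\Delta_T:C_0(\fa)\otimes A\otimes B\to K(l^2\Gamma)$ with
$$\Delta_T\bigl(h\otimes f\cdot(u_g\otimes\bar u_{g'})\bigr)\sim h_T^\sigma M_fL_gR_{g'}.$$
\end{lemma}

\begin{proof}
The domain is the full twisted cross product of $C_0(\fa)\otimes C(F\times F)$ by $\Gamma\times\Gamma$, and $h\otimes f\mapsto h_T^\sigma M_f$ is a $*$-homomorphism for each $T$. So it is enough to check asymptotic covariance for $h\in C_c(\fa)$. This is the statement that
$$h_T(\sigma(y))\,f(y^+,y^-)-h_T(\sigma(x))\,f(g^{-1}x^+,g'^{-1}x^-),\qquad y=g^{-1}xg',$$
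tends to $0$ uniformly in $x$. Since $\sigma(y)-\sigma(x)$ is bounded, we may replace $h_T(\sigma(y))$ by $h_T(\sigma(x))$. If $T_n\to\infty$ and $h_{T_n}(\sigma(x_n))\ne0$, then $\sigma(x_n)=T_n^2\omega+O(T_n)$, so $x_n$ is $\omega$-divergent. Now apply Lemma \ref{ends}.
\end{proof}

\begin{defn}\label{defDelta}
The \emph{fundamental class} $\Delta\in KK(C_0(\fa)\otimes A\otimes A^{\op},\C)$ is the class of $\Delta_T$.
\end{defn}

By Lemma \ref{ends}, it does not depend on the choice of the flats $w_x$.

\begin{rmk}
Suppose that $X$ is $\mathrm{CAT}(-1)$ and $\alpha=1$. Let $\phi:\R\to(0,1)$ be a decreasing homeomorphism. The functions $x\mapsto\phi((d(o,xo)-T^2)/T)$ form a quasicentral approximate unit for the extension of $A\otimes A^{\op}$ by $K(l^2\Gamma)$ defined in \cite{Em}. Up to the identification of $\R$ with $(0,1)$, $\Delta_T$ is the Connes-Higson asymptotic morphism of that extension.
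\end{rmk}

We turn to the dual class. For $g\in\Gamma$ and $\xi\in F$, let $\tau_g(\xi)$ be the translation operator
$$(\tau_g(\xi)\varphi)(v)=\varphi(v-c(g,g^{-1}\xi))$$
on $H=L^2(\fa)$. Then $\tau_g$ is a unitary multiplier of $C(F)\otimes K(H)$ which commutes with $C^*(\fa)$.

Let $\mathcal B=C_0(F^{(2)})\rtimes\Gamma$ be the untwisted cross product for the diagonal action, with canonical unitaries $[g]$. Put $Z_g=\tau_g[g]$, where $\tau_g$ is a function of the first variable $\xi$. By the cocycle identity, $Z$ is a unitary representation of $\Gamma$ by multipliers of $\mathcal B\otimes K(H)$. By Lemma \ref{hopf}, the functions
$$\chi_g(\xi,\eta,v)=\chi(g^{-1}w_{\xi\eta}(v))$$
lie in $C_c(F^{(2)}\times\fa)$. We extend them by zero to $F\times F\times\fa$. From Note \ref{standing} and \eqref{equiv},
\begin{equation}\label{chi}
\sum_g\chi_g^2=1\ \text{ on }F^{(2)}\times\fa,\qquad Z_g\chi_{g'}Z_g^*=\chi_{gg'}.
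\end{equation}

\begin{lemma}\label{nu}
For $k\in C_c(\fa)$, the sum
$$\nu(k)=\sum_{g\in\Gamma}\chi_e\,k\,\chi_g\,Z_g$$
is finite, and $\nu$ extends to a $*$-homomorphism $C^*(\fa)\to\mathcal B\otimes K(H)$.
\end{lemma}

\begin{proof}
The operator $\chi_ek\chi_g$ has the kernel $\chi_e(\xi,\eta,v)\,k(v-v')\,\chi_g(\xi,\eta,v')$. This is continuous and compactly supported, so it defines an element of $C_0(F^{(2)})\otimes K(H)$. It vanishes unless $d(o,go)$ is at most a constant depending on $k$ and $\chi$.

Let $V_u$ be given by the same sum, with translation by $u\in\fa$ in place of $k$. This is a strictly continuous family of multipliers. Since $Z_g$ commutes with translations, \eqref{chi} gives $V_uV_{u'}=V_{u+u'}$ and $V_u^*=V_{-u}$. So $V$ is a unitary representation of $\fa$ on the range of the projection $V_0$, and $\nu$ is its integrated form.
\end{proof}

The two cocycles cancel on the diagonal. Hence $C_0(F^{(2)})\subset C(F\times F)$ and $[g]\mapsto u_g\otimes\bar u_g$ define a $*$-homomorphism $i:\mathcal B\to A\otimes B$.

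\begin{defn}\label{defDh}
The \emph{dual class} is $\Dh=i_*[\nu]\in KK(C^*(\fa),A\otimes A^{\op})$.
\end{defn}

\begin{thm}\label{main}
Let $X$ be a proper $\mathrm{CAT}(0)$ space with a Weyl structure of rank $r$, for example one of the spaces of Proposition \ref{examples}, and let $F$ be its Furstenberg boundary. Let $\Gamma$ be a discrete group acting properly and cocompactly on $X$ by isometries preserving the Weyl structure, and let $\alpha$ be a normalized $2$-cocycle on $\Gamma$. Then $A=C(F)\rtimes_\alpha\Gamma$ is a Poincar\'e duality algebra. The classes of Definitions \ref{defDelta} and \ref{defDh} form a Poincar\'e duality pair with dimension shift $r$.
\end{thm}

Lemma \ref{iso} now gives the following.

\begin{cor}
There are isomorphisms $K_j(A^{\op})\cong K^{j+r}(A)$. Every element of $K^r(A)$ is a difference of two classes of the form
$$h\otimes a\longmapsto(\Delta_T\otimes\id_{M_n})(h\otimes a\otimes p)\in K(l^2\Gamma\otimes\C^n),$$
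where $p$ is a projection in $M_n(A^{\op})$. In particular this holds for $C(G/P)\rtimes\Gamma$, whenever $\Gamma$ is a uniform lattice in a noncompact product $G$ of semisimple groups over local fields.
\end{cor}

\begin{rmk}
Take $X=\R^r$, regarded as a product of $r$ lines, and $\Gamma=\Z^r$. Then $F=\{\pm\}^r$ with the trivial action, and $A$ is a direct sum of copies of the noncommutative torus $C^*(\Z^r,\alpha)$. Both classes pair the summand at $\xi$ with the summand at $-\xi$. So the theorem includes Poincar\'e duality for noncommutative tori, due to Connes \cite{Co1} for $r=2$.
\end{rmk}

The remaining two sections prove Theorem \ref{main}.

\section{Two reductions}

The first reduction shows that only one of the two products has to be computed. Write $\Delta^\alpha$ and $\Dh^\alpha$ to display the cocycle, and let $\Sigma:A\otimes B\to B\otimes A$ be the flip.

\begin{lemma}\label{flip}
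We have $\Sigma^*\Delta^{\bar\alpha}=\det(\iota)\,\Delta^\alpha$ and $\Sigma_*\Dh^\alpha=\det(-\iota)\,\Dh^{\bar\alpha}$.
\end{lemma}

\begin{proof}
The anti-isomorphism $j$ induces a unitary of $l^2\Gamma$ which sends $e_x$ to a multiple of $e_{x^{-1}}$. It carries the operators $L_g$ and $R_g$ for $\alpha$ to the operators $R_g$ and $L_g$ for $\bar\alpha$, and it exchanges $x^+$ with $x^-$. Since $\sigma(x^{-1})=\iota\sigma(x)$ and $\iota\omega=\omega$, it carries $h_T^\sigma$ to $(h\circ\iota)_T^\sigma$. This proves the first formula.

The flat $v\mapsto w_{\xi\eta}(-\iota v)$ has ends $(\eta,\xi)$. By Lemma \ref{hopf}, there is therefore a continuous map $m:F^{(2)}\to\fa$ with
$$w_{\eta\xi}(v)=w_{\xi\eta}(m(\xi,\eta)-\iota v).$$
So $w_{\xi\eta}$ and $w_{\eta\xi}$ are two systems of coordinates on the same subset $Y_{\xi\eta}$ of $X$. The change of coordinates $(Q\varphi)(v)=\varphi(m(\xi,\eta)-\iota v)$ is a unitary multiplier of $\mathcal B\otimes K(H)$.

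Identify $H$ with $L^2(Y_{\xi\eta})$ by means of $w_{\xi\eta}$. Then $\chi_g$ is multiplication by $\chi(g^{-1}\cdot)$, and by \eqref{equiv}, $Z_g$ is induced by the isometry $g:Y_{g^{-1}\xi,g^{-1}\eta}\to Y_{\xi\eta}$. Neither description involves coordinates. Hence conjugation by $Q$ has the same effect on $\chi_g$ and on $Z_g$ as the flip automorphism of $\mathcal B$. It also carries convolution by $k\circ(-\iota)$ to convolution by $k$. The flip of $\nu(k)$ is thus $Q\,\nu(k\circ(-\iota))\,Q^*$, and the second formula follows.
\end{proof}

\begin{cor}\label{one}
To prove Theorem \ref{main}, it suffices to show that $\gamma_A=\theta\otimes1_A$ for every cocycle $\alpha$.
\end{cor}

\begin{proof}
By Lemma \ref{flip}, the class $\gamma_B$ for $\alpha$ is $\det(\iota)\det(-\iota)=(-1)^r$ times the class $\gamma_A$ for $\bar\alpha$.
\end{proof}

The second reduction untwists the product, as in \cite[\S 5]{Em}. We work with operators on the Hilbert $A$-modules $A\otimes H$ and $A\otimes H\otimes l^2\Gamma$. Bounded continuous functions on $F\times\fa$ act on the first of these, and so do the unitaries $z_g=\tau_gu_g$. The $z_g$ form a projective representation with cocycle $\alpha$, they commute with $C^*(\fa)$, and
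\begin{equation}\label{z}
(z_g\varphi z_g^*)(\xi,v)=\varphi\bigl(g^{-1}\xi,\,v-c(g,g^{-1}\xi)\bigr).
\end{equation}
Let $\lambda_ge_x=e_{gx}$ and $\rho_ge_x=e_{xg^{-1}}$ be the untwisted translations of $l^2\Gamma$. For $f\in C(F)$, let $f^+$ denote multiplication by $x\mapsto f(x^+)$.

For $x\in\Gamma$ put
$$\eta_x=x\cdot x^-\in F.$$
This is the positive end of the flat $x\,w_{x^{-1}}$, which has its origin at $xo$ and passes through $o$. For $k\in C_c(\fa)$, let $N(k)$ be the operator on $A\otimes H\otimes l^2\Gamma$ with matrix entries
\begin{equation}\label{N}
N(k)_{x,y}=\chi_x(\cdot,\eta_x,\cdot)\;k\;\chi_y(\cdot,\eta_x,\cdot)\qquad(x,y\in\Gamma).
\end{equation}
The entries are uniformly bounded, and they vanish unless $x^{-1}y$ lies in a finite set depending on $k$.

\begin{prop}\label{untwist}
The class $\gamma_A$ is represented by an asymptotic morphism $\Psi_T$, with values in $A\otimes K(H\otimes l^2\Gamma)$, such that
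$$\Psi_T(h\otimes k\otimes fu_g)\sim h_T^\sigma f^+\,N(k)\,(z_g\otimes\lambda_g)$$
for $h,k\in C_c(\fa)$, $f\in C(F)$ and $g\in\Gamma$.
\end{prop}

\begin{proof}
Since $\Dh$ is given by a $*$-homomorphism, $\gamma_A$ is represented by first applying $(i\otimes\id)\circ\nu$ to $k$, and then applying $\Delta_T$ to $h$, to $fu_g$, and to the factor $B$. The second step replaces $\bar u_{g'}$ by $R_{g'}$, and replaces a function $\kappa\in C(F\times F,K(H))$ by the diagonal operator $x\mapsto\kappa(\cdot,x^-)$. This is the definition when $\kappa$ is an elementary tensor, and it follows in general by uniform approximation. So the image of $h\otimes k\otimes fu_g$ is asymptotic to
$$h_T^\sigma f^+\sum_{g'}P_{g'}\,(z_{g'}\otimes R_{g'})\,(1\otimes L_g),$$
where $P_{g'}$ is diagonal, with entry $\chi_e(\cdot,x^-,\cdot)\,k\,\chi_{g'}(\cdot,x^-,\cdot)$ at $x$.

Let $\Psi_T$ be the conjugate of this asymptotic morphism by the diagonal unitary $U$ whose entry at $x$ is $z_x$. The $z_x$ multiply according to the same cocycle as the $u_x$, so the scalars in $L$ and $R$ cancel:
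$$U(z_{g'}\otimes R_{g'})U^*=1\otimes\rho_{g'},\qquad U(1\otimes L_g)U^*=z_g\otimes\lambda_g.$$
The unitary $U$ commutes with $h_T^\sigma f^+$. By \eqref{z} and \eqref{equiv},
$$z_x\,\chi_{g'}(\cdot,x^-,\cdot)\,z_x^*=\chi_{xg'}(\cdot,\eta_x,\cdot).$$
Since $\rho_{g'}e_{xg'}=e_x$, we obtain $\sum_{g'}UP_{g'}U^*(1\otimes\rho_{g'})=N(k)$.
\end{proof}

\section{Proof that $\gamma_A=\theta\otimes 1_A$}

The row of $N(k)$ indexed by $x$ involves the flat with ends $(\xi,\eta_x)$, and only the part of that flat which is near $xo$. The following lemma is the geometric core of the proof. It says that when $x$ is in the window, this flat may be replaced by the sector $s_\xi$, which does not depend on $x$.

\begin{lemma}\label{key}
Let $x_n\in\Gamma$ be $\omega$-divergent, put $\eta_n=\eta_{x_n}$, and let $\xi_n\in F$ and $v_n\in\fa$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] All $(\xi_n,\eta_n)$ lie in $F^{(2)}$, and $d(w_{\xi_n\eta_n}(v_n),x_no)$ is bounded.
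\item[(b)] The sequence $d(s_{\xi_n}(v_n),x_no)$ is bounded.
\end{enumerate}
Then $(\xi_n,\eta_n)\in F^{(2)}$ for large $n$, and $d(w_{\xi_n\eta_n}(v_n),s_{\xi_n}(v_n))\to0$.
\end{lemma}

\begin{proof}
Write $w_n=w_{\xi_n\eta_n}$ when this flat exists. By \eqref{close}, it is enough to prove that $w_n$ exists and $v_n\in\fa^+$ for large $n$, and that $w_n(0)\to o$.

Assume (a). The two flats
$$u\mapsto x_nw_{x_n^{-1}}(u)\qquad\text{and}\qquad u\mapsto w_n(v_n-\iota u)$$
have the same positive end $\eta_n$, and their origins are at bounded distance. By Lemma \ref{contract}(2), the vector $b_n$ associated to this pair is bounded. At $u=\iota\sigma(x_n)$, whose depth tends to infinity, the first flat takes the value $o$. So Lemma \ref{contract}(3) gives
$$w_n(v_n')\to o,\qquad\text{where }v_n'=v_n-\sigma(x_n)-\iota b_n.$$
Now $v_n'=\beta(w_n(\cdot+v_n'))$, so $|v_n'|\le C\,d(w_n(v_n'),o)\to0$ by Lemma \ref{contract}(2). It follows that $w_n(0)\to o$. It also follows that $v_n-\sigma(x_n)$ is bounded, so that $v_n\in\fa^+$ for large $n$.

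Assume (b). We have $\sigma(o,s_{\xi_n}(v_n))=\pi v_n$, so $\sigma(x_n)-\pi v_n$ is bounded. For large $n$ the point $\pi v_n$ is therefore interior to $\fa^+$, which forces $v_n=\pi v_n$. In particular $v_n$ is $\omega$-divergent.

Choose flats $s_n$ with $s_n(0)=o$ and $s_n^+=\xi_n$, and put $t_n=x_n^{-1}s_n(\cdot+v_n)$. The points $t_n(0)$ are bounded. As it suffices to prove the conclusion along a subsequence of any given subsequence, we may assume that $t_n$ converges to a flat $t$. Then
$$x_n^{-1}\xi_n=t_n^+\to t^+.$$
By \eqref{cone}, $x_n^{-1}o=t_n(-v_n)\to t^-$. So by Lemma \ref{ends},
$$x_n^{-1}\eta_n=x_n^-\to t^-.$$
By (W3), for large $n$ there is a flat with ends $(x_n^{-1}\xi_n,x_n^{-1}\eta_n)$ passing within a bounded distance of $o$. Translating by $x_n$, we see that $w_n$ exists, and that (a) holds for some other sequence in place of $v_n$. The first part of the proof now gives $w_n(0)\to o$.
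\end{proof}

For $x\in\Gamma$ define a continuous function on $F\times\fa$ by
$$\psi_x(\xi,v)=\chi(x^{-1}s_\xi(v)).$$
The family $\psi=(\psi_x)_{x\in\Gamma}$ is a continuous map from $F\times\fa$ to the unit sphere of $l^2\Gamma$. Multiplication by it is therefore an adjointable isometry
$$J:A\otimes H\to A\otimes H\otimes l^2\Gamma,\qquad J\varphi=\sum_x\psi_x\varphi\otimes e_x.$$

\begin{lemma}\label{three}
For $h,k\in C_c(\fa)$, $f\in C(F)$ and $g\in\Gamma$:
\begin{enumerate}
\item $h_T^\sigma N(k)\sim h_T^\sigma\,JkJ^*$;
\item $h_T^\sigma f^+J\sim J\,h_Tf$;
\item $h_Tk\,J^*(z_g\otimes\lambda_g)\sim h_Tk\,z_gJ^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The matrix entries of $JkJ^*$ are $\psi_xk\psi_y$. Since $s_\xi$ is $1$-Lipschitz, there is a finite set $S\subset\Gamma$ containing $e$ such that these entries, and those of \eqref{N}, vanish unless $y\in xS$. The norm of a matrix with such a support is at most $|S|$ times the supremum of the norms of its entries. So it suffices to show that
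$$\sup\bigl\{\,|\chi_y(\xi,\eta_x,v)-\psi_y(\xi,v)|\;:\;h_T(\sigma(x))\ne0,\ y\in xS,\ \xi\in F,\ v\in\fa\,\bigr\}\longrightarrow0.$$
Suppose not, and choose $T_n\to\infty$ and $x_n,y_n,\xi_n,v_n$ along which the difference stays away from zero. Then $x_n$ is $\omega$-divergent. After passing to a subsequence, one of the two terms is nonzero for all $n$. As $\chi$ has compact support and $d(x_no,y_no)$ is bounded, hypothesis (a) or (b) of Lemma \ref{key} holds. The conclusion of that lemma contradicts the uniform continuity of $\chi$.

(2) The difference is multiplication by the $l^2\Gamma$-valued function whose component at $x$ is
$$\psi_x(\xi,v)\,\bigl[\,h_T(\sigma(x))f(x^+)-h_T(v)f(\xi)\,\bigr].$$
So it suffices to show that the bracket tends to $0$ along any sequence $T_n\to\infty$, $x_n$, $\xi_n$, $v_n$ for which both factors are nonzero.

Since $\psi_{x_n}(\xi_n,v_n)\ne0$, the sequences $d(x_no,s_{\xi_n}(v_n))$ and $\sigma(x_n)-\pi v_n$ are bounded. Since the bracket is nonzero, one of $\sigma(x_n)$ and $v_n$ is $T_n^2\omega+O(T_n)$. In either case $v_n=\pi v_n$ for large $n$, and $v_n$ and $x_n$ are $\omega$-divergent. Uniform continuity of $h$ gives $h_{T_n}(\sigma(x_n))-h_{T_n}(v_n)\to0$. By \eqref{cone} and compactness, $\bar d(s_{\xi_n}(v_n),\xi_n)\to0$. Hence $\bar d(x_no,\xi_n)\to0$, and by Lemma \ref{ends}, $f(x_n^+)-f(\xi_n)\to0$.

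(3) Put $J_g=(z_g\otimes\lambda_g)Jz_g^*$. Then $J_g^*(z_g\otimes\lambda_g)=z_gJ^*$, so we must show that $h_Tk\,(J-J_g)^*\sim0$. By \eqref{z}, $J_g$ is multiplication by the function whose component at $x$ is
$$\chi\bigl(x^{-1}g\,s_{g^{-1}\xi}(v-c(g,g^{-1}\xi))\bigr).$$
By \eqref{sector} and Note \ref{standing}, the $l^2$-distance from this function to $\psi(\xi,v)$ tends to $0$ as $\depth(v)\to\infty$, uniformly in $\xi$. Finally $h_Tk=h_Tk\,1_{\Omega_T}$, where $\Omega_T$ is a ball about $T^2\omega$ of radius $O(T)$, and the depth tends to infinity uniformly on $\Omega_T$.
\end{proof}

\begin{prop}\label{last}
We have $\gamma_A=\theta\otimes1_A$.
\end{prop}

\begin{proof}
Functions on $F$ commute with $h_T$ and with $k$. So Proposition \ref{untwist} and the three parts of Lemma \ref{three}, applied in order, give
\begin{align*}
\Psi_T(h\otimes k\otimes fu_g)&\sim h_T^\sigma f^+\,JkJ^*\,(z_g\otimes\lambda_g)\\
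&\sim J\,f\,h_Tk\,J^*(z_g\otimes\lambda_g)\\
&\sim J\,(h_Tk\,fz_g)\,J^*.
\end{align*}
These elements span a dense subalgebra of $C_0(\fa)\otimes C^*(\fa)\otimes A$.

For $t\in[0,1]$, define $z_g^t$ as $z_g$ was defined, with the cocycle $tc$ in place of $c$. Then $fu_g\mapsto fz_g^t$ is a strictly continuous family of representations of $A$ on $A\otimes H$. They commute with $C^*(\fa)$. Since $c(g,\cdot)$ is bounded, they commute asymptotically with $h_T$, uniformly in $t$. Hence
$$h\otimes k\otimes fu_g\longmapsto h_Tk\,fz_g^t$$
is a homotopy of asymptotic morphisms into $A\otimes K(H)$. At $t=1$, its conjugate by the isometry $J$ is $\Psi_T$, so its class is $\gamma_A$. At $t=0$, it is the tensor product of the asymptotic morphism of Lemma \ref{bott} with the identity of $A$, so its class is $\theta\otimes1_A$.
\end{proof}

Proposition \ref{last} holds for every cocycle $\alpha$. By Corollary \ref{one}, Theorem \ref{main} is proved.

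\end{document}
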